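# A short proof of renormalisation for singular SPDEs with correlated coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clozeau and Singh renormalised the two-dimensional g-PAM and $\phi^{K+1}_2$ equations with a coefficient field correlated with the noise. We give a short proof that uses only textbook facts. The mean value property of holomorphic functions reduces every stochastic estimate to one second-moment bound with constant coefficients. A change of unknown then reduces each equation to a contraction in Hölder spaces. The proof allows arbitrary dependence between coefficients and noise, and gives almost sure convergence.

## 1. Results

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $Q=[0,1]\times\mathbb T^2$ and $L=\partial_t-a_{ij}\partial_i\partial_j$, with repeated indices summed. Here $a$ is a random field of symmetric matrices with $a\ge\nu I$ for a constant $\nu>0$. There are two cases.

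- **(I)** $\xi$ is white noise on $\mathbb T^2$ and $\rho^\delta(x)=\delta^{-2}\rho(x/\delta)$. The field $a$ is independent of time, and almost surely $a\in W^{2,p}(\mathbb T^2)$ for all $p<\infty$.
- **(II)** $\xi$ is white noise on $\mathbb R\times\mathbb T^2$ and $\rho^\delta(t,x)=\delta^{-4}\rho(t/\delta^2,x/\delta)$. Almost surely $a\in W^{3,p}(Q)$ for all $p<\infty$.

The mollifier $\rho\in C_c^\infty$ is even with integral one, and $\xi_\delta=\rho^\delta*\xi$. *Nothing is assumed about the dependence between $a$ and $\xi$.*

This contains the setting of Clozeau and Singh [CS, Assumption 1.1]. There $a$ is a smooth function of $\sigma*\xi+\mu$, where $\sigma\in C_c^\ell$ and $\mu\in C^\ell$, with $\ell=2$ in case (I) and $\ell=3$ in case (II). The derivatives of $\sigma*\xi$ of order at most $\ell$ are stationary Gaussian fields of finite variance. By Fubini they lie almost surely in every $L^p_{\rm loc}$, so $a\in W^{\ell,p}$. Symmetry of $a$ is implicit in the heat kernel formula used in [CS].

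For a positive definite matrix $A$ put
$$Z^A(t,y)=\frac{\mathbf 1_{(0,1]}(t)}{4\pi t\sqrt{\det A}}\,e^{-y\cdot A^{-1}y/4t},\qquad G^A=\int Z^A\,dt,\qquad R_\delta=\rho^\delta*\rho^\delta .$$
The counterterms of [CS] are the following functions, evaluated at $A=a$:
$$c^0_\delta(A)=\int G^AR_\delta,\qquad c^{ij}_\delta(A)=\iint\partial_iG^A(y)\,\partial_jG^A(y')\,R_\delta(y-y')\,dy\,dy'\qquad\text{in case (I)},$$
$$c_\delta(A)=\iint Z^A(z)Z^A(z')R_\delta(z-z')\,dz\,dz'\qquad\text{in case (II)}.$$
The Hermite polynomials are defined by $\sum_n H_n(x,c)s^n/n!=e^{sx-cs^2/2}$.

**Theorem 1 (g-PAM).** *In case (I), let $f_{ij},g\in C^\infty(\mathbb R)$ and $u_{\rm in}\in C^\alpha(\mathbb T^2)$ with $\alpha>0$. There is a random $T>0$ such that, for all $\delta\in(0,1]$, the equation*
$$Lu=f_{ij}(u)\big(\partial_iu\,\partial_ju-c^{ij}_\delta(a)g(u)^2\big)+g(u)\big(\xi_\delta-c^0_\delta(a)g'(u)\big),\qquad u(0)=u_{\rm in},\tag{1}$$
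*has a mild solution $u_\delta\in C([0,T]\times\mathbb T^2)$. Almost surely, $u_\delta$ converges uniformly as $\delta\to0$. The limit does not depend on $\rho$.*

**Theorem 2 ($\phi^{K+1}_2$).** *In case (II), let $K\ge0$, $\bar K=\max(K,2)$ and $u_{\rm in}\in C^\alpha(\mathbb T^2)$ with $\alpha>-2/\bar K$. There is a random $T>0$ such that, for all $\delta\in(0,1]$, the equation*
$$Lu=-H_K(u,c_\delta(a))+\xi_\delta,\qquad u(0)=u_{\rm in},\tag{2}$$
*has a mild solution $u_\delta\in C((0,T]\times\mathbb T^2)$. Almost surely, $u_\delta$ converges in $\mathcal D'((0,T)\times\mathbb T^2)$ as $\delta\to0$. The limit does not depend on $\rho$.*

As in [CS], $T$ is chosen after $\rho$. The limits for two mollifiers agree almost surely on their common time interval.

**Proposition 3.** *Let $K\ge2$ and $a=I$. There is $u_{\rm in}\in C^{-2/K}$ for which (2) has no mild solution, for any $T>0$ and $\delta\in(0,1]$.*

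Theorem 1 contains [CS, Theorem 1.7]. The second main result there, [CS, Theorem 1.9], is stated for all $K$ and all $\alpha>-1/10$. Theorem 2 contains it when $K\le20$, and when $K\ge21$ and $\alpha>-2/K$. Proposition 3 shows that the statement is false in the remaining cases.

### Previous work and what is new

With constant coefficients, these equations were solved by Da Prato and Debussche [DD], Hairer [H], and Gubinelli, Imkeller and Perkowski [GIP]. Deterministic variable coefficients were treated by Singh [S] and, for general subcritical equations, by Broux, Singh and Steele [BSS].

For correlated coefficients, the only proof I know is that of [CS]. Its stochastic objects lie in no finite Wiener chaos. Moments of every order are therefore expanded into graphs by Gaussian integration by parts. The graphs are bounded using the Hairer–Quastel theorem and a new variant of it. The g-PAM equation is then solved with regularity structures.

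Two observations replace all of this.

1. **An exact formula removes the correlation.** If $F^A(z)$ is holomorphic in the matrix $A$, and $\chi$ is a radial bump function of integral one, then
$$F^{a(z)}(z)=\int\chi(A-a(z))\,F^A(z)\,dA .$$
Inside the integral $A$ is deterministic, and $a$ appears only in a regular multiplier. The same formula gives the Schauder estimate that we need.

2. **The flow of $g$ removes the singular product $g(u)\xi$.** After this change of unknown, the classical product estimate suffices.

Families indexed by a frozen coefficient come from work on quasilinear equations [OW, FG, GH]; see also [BSS]. Holomorphic dependence on that coefficient is used in [OSSW]. The change of unknown is the Doss–Sussmann transformation [D, Su], which for $g(u)=u$ is the device of Hairer and Labbé [HL]. For (2) we use the decomposition of [DD].

What is new is the proof built from these ideas. It also gives arbitrary correlations and the sharp range of $\alpha$ in Theorem 2 for $K\ge2$.

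## 2. Standard facts

Write $\|\cdot\|_\beta$ for the norm of $C^\beta=B^\beta_{\infty,\infty}(\mathbb T^2)$. Put $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\Delta_A=A_{ij}\partial_i\partial_j$. Let $\mathbb H$ be the open set of complex symmetric $2\times2$ matrices with positive definite real part. Bounds involving $A\in\mathbb H$ are locally uniform in $A$.

**Hölder spaces** ([BCD, Ch. 2], [GIP, App. A]). We have $L^p\subset C^{-2/p}$ and $\|\varphi\|_{-\kappa}\lesssim\|\langle\nabla\rangle^{-\kappa}\varphi\|_{L^\infty}$. Composition with a smooth function is Lipschitz on bounded subsets of $C^\beta$ for $0<\beta<1$. Moreover,
$$\|\varphi\psi\|_\gamma\lesssim\|\varphi\|_\beta\|\psi\|_\gamma\qquad(\beta\ge\gamma,\ \beta+\gamma>0),\tag{3}$$
$$\|e^{t\Delta_A}\varphi\|_\beta\lesssim t^{(\gamma-\beta)/2}\|\varphi\|_\gamma\qquad(\beta\ge\gamma,\ 0<t\le1,\ A\in\mathbb H).\tag{4}$$
Estimate (4) holds for any rescaled Schwartz multiplier, so complex $A$ is allowed.

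**Parabolic equations** ([LSU, Ch. IV, §§9, 11–14]). Since $a$ is Hölder continuous and elliptic, $L$ has a fundamental solution $\Gamma$ with
$$|\nabla_x^j\Gamma(t,x;s,y)|\lesssim(t-s)^{-1-j/2}e^{-c|x-y|^2/(t-s)},\qquad j=0,1,2 .$$
Let $P_{t,s}$ be the corresponding operator on periodic functions. Hölder's inequality and interpolation give
$$\|P_{t,s}\varphi\|_\beta\lesssim(t-s)^{-\beta/2-1/p}\|\varphi\|_{L^p}\qquad(0<\beta<2).\tag{5}$$

A *mild* solution of $Lw=F$ satisfies $w(t)=P_{t,0}w(0)+\int_0^tP_{t,s}F(s)\,ds$, where the integral of $F$ against $\Gamma$ converges absolutely. A *strong* solution has $\partial_tw,\nabla^2w\in L^p_{\rm loc}((0,T]\times\mathbb T^2)$ for all $p<\infty$, and satisfies the equation almost everywhere.

Suppose that $\|F(t)\|_{L^p}=O(t^{-\theta})$ for some $\theta<1$ and every $p<\infty$. Then the integral above is continuous on $[0,T]\times\mathbb T^2$ and vanishes at $t=0$. Also, a function $w\in C([0,T]\times\mathbb T^2)$ is a mild solution if and only if it is a strong one. This is the classical $L^p$ theory, applied on $[\varepsilon,T]$ with $\varepsilon\to0$.

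**Wick products** ([J, Ch. 3 and 5]). Wick products of centred, jointly Gaussian complex variables are multilinear. They satisfy ${:}Y^n{:}=H_n(Y,\mathbb EY^2)$ and
$$\mathbb E\big[{:}Y_1\cdots Y_n{:}\ \overline{{:}Y'_1\cdots Y'_n{:}}\big]=\sum_{\pi\in\mathfrak S_n}\prod_j\mathbb E\big[Y_j\overline{Y'_{\pi(j)}}\big].\tag{6}$$
On a fixed Wiener chaos, all $L^p(\Omega)$ norms with $p<\infty$ are equivalent.

**Terminology.** Let $\mathcal B^\beta$ be the space of bounded maps $[0,1]\to C^\beta$, and put $\mathcal H^\beta=L^1_{\rm loc}(\mathbb H;\mathcal B^\beta)$.

Call a random family $(F_\delta)_{\delta\in(0,1]}$ **stable** in a given space if $\delta\mapsto F_\delta$ almost surely extends continuously to $[0,1]$, and the value at $0$ is almost surely the same for any two mollifiers. Continuous maps that do not involve $\rho$ preserve stability, even if they are random.

## 3. Constant coefficients

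The field $a$ does not appear in this section. For $A\in\mathbb H$ let
$$X^A_\delta(t)=\int_0^\infty e^{-s}e^{s\Delta_A}\xi_\delta(t-s)\,ds,\qquad\text{so that}\qquad(\partial_t-\Delta_A)X^A_\delta=\xi_\delta-X^A_\delta .$$
Since $\xi$ is almost surely tempered, this is smooth in $(\delta,A,t,x)$ and holomorphic in $A$. In case (I) it does not depend on $t$. We write $\mathbf X_\delta$ for the family $(X^A_\delta)_{A\in\mathbb H}$.

Let $\zeta=(\omega,k)$ be the Fourier variable, with $\omega=0$ in case (I). Put
$$\lambda=i\omega+k\cdot Ak,\qquad m=\frac1{1+\lambda},\qquad w=|\omega|+\langle k\rangle^2 .$$
Then $X^A_\delta$ is obtained from $\xi_\delta$ by the multiplier $m$. We have $|m|\lesssim1/w$, because $\operatorname{Re}(1+\lambda)\gtrsim\langle k\rangle^2$ and $|\omega|\le|1+\lambda|+C\langle k\rangle^2$.

The next lemma is the only stochastic estimate in the proof.

**Lemma 4.** *Let each of $Y_1,\dots,Y_n$ be a component of $\nabla\mathbf X_\delta$ in case (I), or equal to $\mathbf X_\delta$ in case (II). Then $W={:}Y_1\cdots Y_n{:}$ is stable in $\mathcal H^{-\kappa}$ for every $\kappa\in(0,1)$.*

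*Proof.* Allow each factor $Y_j$ to be built from its own kernel $\rho_j\in C_c^\infty$. Call the product *null* if some $\rho_j$ has integral zero. Each of the operators $\delta\partial_\delta$, $\delta\partial_{x_i}$ and $\delta^2\partial_t$ sends $\rho_j^\delta$ to a kernel $\tilde\rho^\delta$ with $\int\tilde\rho=0$. By multilinearity, each sends any product to a sum of null products.

Put $\varepsilon=\kappa/(2n)$. We claim that every null product satisfies
$$\mathbb E\|W^A\|_{\mathcal B^{-\kappa}}\lesssim\delta^{\varepsilon/2}.\tag{7}$$

By stationarity,
$$\mathbb E\big[Y_j(t,x)\overline{Y_l(t,y)}\big]=\sum_{k\in2\pi\mathbb Z^2}S_{jl}(k)e^{ik\cdot(x-y)},\qquad|S_{jl}|^2\le S_{jj}S_{ll}.$$
In cases (I) and (II) respectively,
$$S_{jj}(k)\le|k|^2|m|^2\big|\widehat{\rho_j^\delta}\big|^2,\qquad S_{jj}(k)=\frac1{2\pi}\int|m|^2\big|\widehat{\rho_j^\delta}\big|^2d\omega .$$
In both cases $S_{jj}\lesssim\langle k\rangle^{-2}$. If $\int\rho_j=0$, then $|\widehat{\rho^\delta_j}|^2\lesssim(\delta^2w)^\varepsilon$, and so $S_{jj}\lesssim\delta^{2\varepsilon}\langle k\rangle^{2\varepsilon-2}$.

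Hence, by (6), the field $U=\langle\nabla\rangle^{-\kappa}W^A$ satisfies
$$\mathbb E|U(t,x)|^2\lesssim\delta^{2\varepsilon}\sum_{k_1,\dots,k_n}\langle k_1+\dots+k_n\rangle^{-2\kappa}\prod_j\langle k_j\rangle^{2\varepsilon-2}\lesssim\delta^{2\varepsilon}.$$
To see that the sum is finite, note that $\langle k\rangle^{2\varepsilon-2}\in\ell^q$ for $1/q=1-3\varepsilon/2$. By Young's inequality, its $n$-fold convolution lies in $\ell^r$ for $1/r=1-3\kappa/4$. The function $\langle k\rangle^{-2\kappa}$ lies in the dual of $\ell^r$.

The same bound holds for $\delta\nabla U$ and $\delta^2\partial_tU$, which also come from null products. For $p>3$, Morrey's inequality on boxes of size $\delta^2\times\delta\times\delta$ and equivalence of moments give
$$\mathbb E\sup_Q|U|^p\lesssim\delta^{-4}\int_Q\mathbb E\big(|U|^p+|\delta\nabla U|^p+|\delta^2\partial_tU|^p\big)\lesssim\delta^{\varepsilon p-4}.$$
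Taking $p=8/\varepsilon$ proves (7).

Now let $W$ be the product in the statement. For compact $S\subset\mathbb H$, (7) gives
$$\mathbb E\int_0^1\!\!\int_S\|\partial_\delta W^A\|_{\mathcal B^{-\kappa}}\,dA\,d\delta\lesssim\int_0^1\delta^{\varepsilon/2-1}d\delta<\infty .$$
Exhausting $\mathbb H$ by countably many compact sets shows that $\delta\mapsto W$ almost surely extends continuously to $0$. The difference between the products for two mollifiers telescopes into null products. By (7), the two limits agree. ∎

Next we compare the Wick constants with the prescribed counterterms. The Fourier transform of $Z^A$, and for $\omega=0$ that of $G^A$, is $m_0=\int_0^1e^{-t\lambda}dt$. Therefore
$$c^0_\delta=\int m_0\hat R_\delta\frac{dk}{(2\pi)^2},\qquad c^{ij}_\delta=\int k_ik_jm_0^2\hat R_\delta\frac{dk}{(2\pi)^2},\qquad c_\delta=\int m_0(\zeta)m_0(-\zeta)\hat R_\delta\frac{d\zeta}{(2\pi)^3}.\tag{8}$$
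These formulas extend the counterterms holomorphically to $\mathbb H$.

**Lemma 5.** *The following deterministic functions of $A$ are stable in $C(\mathbb H)$, with locally uniform convergence:*
$$d^0_\delta=c^0_\delta-A_{ij}c^{ij}_\delta,\qquad d^{ij}_\delta=c^{ij}_\delta-\mathbb E[\partial_iX^A_\delta\,\partial_jX^A_\delta]\qquad\text{in case (I)},$$
$$d_\delta=c_\delta-\mathbb E[(X^A_\delta)^2]\qquad\text{in case (II)}.$$

*Proof.* The expectations are given by the last two integrals in (8), with $m_0$ replaced by $m$ and $k$ replaced by the nearest point $k'$ of $2\pi\mathbb Z^2$. Put $\zeta'=(\omega,k')$.

The identity $m_0-m=m(m_0-e^{-\lambda})$ gives first $|m_0|\le3|m|$, and then the first of the bounds
$$|m_0-m|\lesssim\frac1{\langle k\rangle w},\qquad|m(\zeta')-m(\zeta)|\lesssim\frac1{\langle k\rangle w},\qquad|\hat R_\delta(\zeta')-\hat R_\delta(\zeta)|\lesssim\frac{\delta}{1+\delta|k|}\le\frac1{\langle k\rangle}.$$
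The second bound follows from $|\lambda(\zeta')-\lambda(\zeta)|\lesssim\langle k\rangle$. The third holds because $\hat R_1$ is a Schwartz function.

Thus, uniformly in $\delta$, the integrand of $d^{ij}_\delta$ is $O(\langle k\rangle^{-3})$ and that of $d_\delta$ is $O(\langle k\rangle^{-1}w^{-2})$. The integrand of $d^0_\delta$ is $e^{-\lambda}m_0\hat R_\delta=O(e^{-c|k|^2})$. These bounds are integrable, and $\hat R_\delta\to1$ pointwise for every mollifier. Dominated convergence gives joint continuity on $[0,1]\times\mathbb H$, with values at $\delta=0$ that do not depend on $\rho$. ∎

## 4. Inserting the coefficient field

From now on the argument is pathwise. Constants may depend on $\nu$ and on a bound for a Sobolev norm of $a$.

On the complex symmetric matrices with the Hilbert–Schmidt norm, fix a smooth radial function $\chi$ of integral one, supported in the ball of radius $\nu/2$. Put $\chi_A(z)=\chi(A-a(z))$ for $z\in Q$. This vanishes for $A$ outside a compact set $S\subset\mathbb H$.

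For a family $F=(F^A)_{A\in\mathbb H}$ of functions on $Q$, define
$$[F]=\int_S\chi_AF^A\,dA,\qquad\mathcal EF=\int_S\big(F^A\,L\chi_A-2a\nabla\chi_A\cdot\nabla F^A\big)\,dA .$$
Suppose that $F$ is smooth, and holomorphic in $A$. The mean value property and the Leibniz rule give
$$[F](z)=F^{a(z)}(z),\qquad L[F]=[(\partial_t-\Delta_A)F]+\mathcal EF.\tag{9}$$
For the second identity, note that $[LF]=[(\partial_t-\Delta_A)F]$, because the two holomorphic families agree at $A=a(z)$.

Recall that $\ell=2$ in case (I) and $\ell=3$ in case (II). By Sobolev embedding, $\chi_A$, $a\nabla\chi_A$ and $L\chi_A$ are bounded in $C^{\ell-\eta}$, $C^{\ell-1-\eta}$ and $C^{\ell-2-\eta}$ respectively. This holds for every $\eta>0$, uniformly in $A$ and $t$. Also $L\chi_A$ is bounded in $L^p(\mathbb T^2)$ for every $p<\infty$.

At a fixed time write $|F|_\beta=\int_S\|F^A\|_\beta\,dA$. Then (3) gives
$$\begin{aligned}\|[F]\|_\beta&\lesssim|F|_\beta&&(|\beta|<2),\\ \|\mathcal EF\|_{\beta-1}&\lesssim|F|_\beta&&(2-\ell<\beta<1),\\ \|\mathcal EF\|_{L^p}&\lesssim|F|_{1+2/p}&&(p<\infty).\end{aligned}\tag{10}$$
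In particular, $[\,\cdot\,]$ sends families stable in $\mathcal H^\beta$ to families stable in $\mathcal B^\beta$ for $|\beta|<2$, however $a$ depends on $\xi$.

Define the real-valued field $X_\delta=[\mathbf X_\delta]$. By (9),
$$LX_\delta=\xi_\delta+r_\delta,\qquad r_\delta=\mathcal E\mathbf X_\delta-X_\delta .\tag{11}$$

The same identities extend (5) to negative regularity, by Levi's parametrix argument.

**Lemma 6.** *Let $-\frac32<\gamma<1$, $0<\beta<\frac32$ and $\gamma\le\beta$. Then $P_{t,s}$ extends to $C^\gamma$, and*
$$\|P_{t,s}\varphi\|_\beta\lesssim(t-s)^{(\gamma-\beta)/2}\|\varphi\|_\gamma\qquad(0\le s<t\le1).$$
*If $\gamma>-1$, then $P_{t,0}\varphi\to\varphi$ in $\mathcal D'$ as $t\to0$.*

*Proof.* By mollification it suffices to prove the bound for smooth $\varphi$. Put $F^A(t)=e^{(t-s)\Delta_A}\varphi$. By (9), $[F](s)=\varphi$ and $L[F]=\mathcal EF$. Hence
$$P_{t,s}\varphi=[F](t)-\int_s^tP_{t,\tau}\,\mathcal EF(\tau)\,d\tau .$$
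The first term obeys the bound by (10) and (4).

Suppose $\gamma>-1$ and take $p$ large. By (5), (10) and (4), the $C^\beta$ norm of the integral is at most a constant times
$$\|\varphi\|_\gamma\int_s^t(t-\tau)^{-\frac\beta2-\frac1p}(\tau-s)^{\frac{\gamma-1}2-\frac1p}d\tau\lesssim(t-s)^{\frac{\gamma-\beta}2+\frac12-\frac2p}\|\varphi\|_\gamma.\tag{12}$$

If $\gamma\le-1$, estimate $\mathcal EF$ in $C^{-1/2}$ instead, and use the case just proved in place of (5). This gives
$$\|\varphi\|_\gamma\int_s^t(t-\tau)^{-\frac\beta2-\frac14}(\tau-s)^{\frac\gamma2-\frac14}d\tau\lesssim(t-s)^{\frac{\gamma-\beta}2+\frac12}\|\varphi\|_\gamma .$$

Finally, (10) and (12) with small $\beta$ show that $P_{t,0}$ is uniformly bounded on $C^\gamma$ for every $\gamma\in(-1,0)$. The last claim therefore follows from the smooth case by approximation. ∎

## 5. One contraction argument

Fix $\kappa\in(0,\frac18)$, to be chosen later, and put $\theta=1-4\kappa$. For $T\le1$, let $V_T$ be the Banach space of continuous functions on $(0,T]\times\mathbb T^2$ with finite norm
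$$\|v\|_{V_T}=\begin{cases}\sup_{t\le T}\big(\|v(t)\|_{2\kappa}+t^{\theta/2}\|v(t)\|_{1+2\kappa}\big)&\text{in case (I)},\\[2pt] \sup_{t\le T}t^{\theta/\bar K}\|v(t)\|_{2\kappa}&\text{in case (II)}.\end{cases}$$

**Lemma 7.** *Let $b_\delta$ be stable in $V_1$, and let the data $D_\delta$ be stable in some Banach space. Let $N(D,v)(t)$ depend on $v$ only through $v(t)$. Suppose that*
$$\begin{aligned}\|N(D,v)(t)\|_{-\kappa}&\le C_M\,t^{-\theta},\\ \|N(D,v)(t)-N(D',v')(t)\|_{-\kappa}&\le C_M\,t^{-\theta}\big(\|D-D'\|+\|v-v'\|_{V_T}\big)\end{aligned}\tag{13}$$
*whenever $t\le T\le1$ and $D,D',v,v'$ have norm at most $M$. Suppose also that $\|N(D_\delta,v)(t)\|_{L^p}=O(t^{-\theta})$ for each fixed $\delta>0$, $v\in V_T$ and $p<\infty$.*

*Then for some random $T>0$ the equations*
$$v(t)=b_\delta(t)+\int_0^tP_{t,s}N(D_\delta,v)(s)\,ds,\qquad\delta\in(0,1],$$
*have solutions $v_\delta$ that are stable in $V_T$. Two mollifiers are compared on their common time interval.*

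*Proof.* The $L^p$ assumption makes the integral absolutely convergent and continuous. Lemma 6 with $\gamma=-\kappa$ gives
$$\Big\|\int_0^tP_{t,s}F(s)\,ds\Big\|_\beta\lesssim t^{1-\theta-(\beta+\kappa)/2}\sup_ss^\theta\|F(s)\|_{-\kappa},\qquad\beta\in\{2\kappa,1+2\kappa\}.$$
So the $V_T$ norm of this integral is at most $CT^{\kappa/2}\sup_ss^\theta\|F(s)\|_{-\kappa}$.

Let $M$ be the least integer with $\sup_\delta(\|b_\delta\|_{V_1}+\|D_\delta\|)\le M-1$. Choose $T=T(M)$ small and nonincreasing in $M$. Then, for every $\delta$, the right-hand side of the equation is a $\frac12$-contraction of the ball of radius $M$ in $V_T$. The fixed points satisfy
$$\|v_\delta-v_{\delta'}\|_{V_T}\lesssim\|b_\delta-b_{\delta'}\|_{V_T}+\|D_\delta-D_{\delta'}\| .$$
The same inequality compares two mollifiers, using the larger of their values of $M$. This proves stability.

The time $T$ depends only on $M$ and a bound for a norm of $a$, so it can be chosen measurably. Each $v_\delta$ is measurable as a limit of Picard iterates. ∎

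## 6. Proof of Theorem 1

Take $\kappa=\frac16\min(\alpha,\frac12)$. We mostly omit the index $\delta$.

**Step 1: the data.** By Lemma 4, $\nabla\mathbf X$ is stable in $\mathcal H^{-\kappa}$. The spatial mean of $X^A_\delta$ is that of $\xi$, so $\mathbf X$ is stable in $\mathcal H^{1-\kappa}$. By (10), $X$ is stable in $C^{1-\kappa}$ and $r$ is stable in $C^{-\kappa}$.

We have $\partial_iX=[\partial_i\mathbf X]+e_i$, where $e_i=\int_SX^A\,\partial_i\chi_A\,dA$ is stable in $C^{1-\kappa}$. By (9), $[\,\cdot\,]$ is multiplicative on holomorphic families. Hence
$$W^{ij}:=\partial_iX\,\partial_jX-c^{ij}(a)=\big[{:}\partial_i\mathbf X\,\partial_j\mathbf X{:}\big]-d^{ij}(a)+e_i[\partial_j\mathbf X]+e_j\,\partial_iX,$$
$$W^0:=a_{ij}\partial_iX\,\partial_jX-c^0(a)=a_{ij}W^{ij}-d^0(a).$$
Both are stable in $C^{-\kappa}$, by Lemmas 4 and 5, (10) and (3). Thus $D=(X,r,W^0,W^{ij})$ is stable in $C^{1-\kappa}\times(C^{-\kappa})^6$.

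**Step 2: the change of unknown.** Assume first that $f_{ij}$ and $g$ have compact support. Let $\Psi$ be the flow of $g$:
$$\Psi_X(X,v)=g(\Psi(X,v)),\qquad\Psi(0,v)=v,$$
where subscripts denote partial derivatives. It is smooth on $\mathbb R^2$, with $\Psi_v>0$ and $\Psi_{XX}=(gg')(\Psi)$.

Set $u=\Psi(X,v)$. The chain rule and (11) give
$$\partial_iu=g\,\partial_iX+\Psi_v\,\partial_iv,$$
$$Lu=g\,(\xi_\delta+r)+\Psi_vLv-a_{ij}\big(gg'\,\partial_iX\partial_jX+2\Psi_{Xv}\,\partial_iX\partial_jv+\Psi_{vv}\,\partial_iv\,\partial_jv\big).$$
Here and below, $f_{ij}$, $g$ and $g'$ are evaluated at $\Psi(X,v)$.

On substituting into (1), the term $g\xi_\delta$ cancels. So $u$ is a strong solution of (1) whenever $v$ is a strong solution of
$$Lv=N(D,v),\qquad v(0)=\Psi(-X,u_{\rm in}),$$
where
$$\begin{aligned}\Psi_v\,N(D,v)={}&f_{ij}g^2\,W^{ij}+gg'\,W^0-g\,r\\&+\big((f_{ij}+f_{ji})g\Psi_v+2a_{ij}\Psi_{Xv}\big)\,\partial_iX\,\partial_jv\\&+\big(f_{ij}\Psi_v^2+a_{ij}\Psi_{vv}\big)\,\partial_iv\,\partial_jv .\end{aligned}$$

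**Step 3: solving for $v$.** Each term of $N$ is a product of two factors.

- The first is a smooth function of $(a,X,v)$. As an element of $C^{2\kappa}$, it is bounded and Lipschitz in $(D,v)$ on bounded sets.
- The second is one of $W^{ij}$, $W^0$, $r$, $\partial_iX\partial_jv$ and $\partial_iv\,\partial_jv$. It is linear or bilinear in $(D,v)$.

On bounded sets, (3) gives
$$\|\partial_iX\,\partial_jv\|_{-\kappa}\lesssim\|X\|_{1-\kappa}\|v\|_{1+2\kappa}\lesssim t^{-\theta/2},\qquad\|\partial_iv\,\partial_jv\|_{-\kappa}\lesssim\|v\|_{1+2\kappa}^2\lesssim t^{-\theta}.$$
One more use of (3) gives (13). The $L^p$ assumption holds because, for fixed $\delta>0$, $r$ lies in every $L^p$ with $p<\infty$, while $W^{ij}$, $W^0$ and $\nabla X$ are bounded.

Since $6\kappa\le\min(\alpha,1-\kappa)$, the initial value $\Psi(-X,u_{\rm in})$ is stable in $C^{6\kappa}$. We have $(1+2\kappa)-6\kappa=\theta$, so Lemma 6 shows that $b(t)=P_{t,0}\Psi(-X,u_{\rm in})$ is stable in $V_1$.

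Lemma 7 now gives mild solutions $v_\delta$, stable in $V_T$. They are continuous up to $t=0$, hence strong. Therefore $u_\delta=\Psi(X_\delta,v_\delta)$ is a strong solution of (1). For fixed $\delta$ its right-hand side is $O(t^{-\theta})$, so it is also a mild solution. The $V_T$ norm dominates the supremum norm, so $u_\delta$ is stable in $C([0,T]\times\mathbb T^2)$.

**Step 4: general $f_{ij}$ and $g$.** Replace them by compactly supported functions that agree with them on $\{|u|\le\|u_{\rm in}\|_{L^\infty}+1\}$. The resulting map $(\delta,t,x)\mapsto u_\delta(t,x)$ extends continuously to the compact set $[0,1]\times[0,T]\times\mathbb T^2$, and equals $u_{\rm in}$ at $t=0$.

Decrease $T$ to the first time, if there is one, at which $\sup_{\delta,x}|u_\delta(t,x)|=\|u_{\rm in}\|_{L^\infty}+1$. This time is positive by uniform continuity. Up to it, every $u_\delta$ solves the original equation. ∎

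## 7. Proof of Theorem 2

We may assume $\alpha<0$. Since $\alpha>-2/\bar K\ge-1$, we can choose $\kappa$ so small that
$$\alpha\le-\kappa\qquad\text{and}\qquad(2\kappa-\alpha)/2\le\theta/\bar K.$$

**Step 1: the data.** The generating function of the Hermite polynomials gives
$$H_n(x+y,c+d)=\sum_j\binom njH_j(x,c)H_{n-j}(y,d).\tag{14}$$
By (9) and (14),
$$W_n:=H_n(X_\delta,c_\delta(a))=\sum_j\binom nj\big[{:}\mathbf X_\delta^j{:}\;H_{n-j}(0,d_\delta)\big].$$
By Lemmas 4 and 5 and (10), each component of $D_\delta=(W_0,\dots,W_K)$ is stable in $\mathcal B^{-\kappa}$. This includes $W_1=X_\delta$. By (10) again, $r_\delta$ is stable in $\mathcal B^{-1-\kappa}$.

**Step 2: solving.** Put $u=X_\delta+v$. Subtract the mild form of (11) from that of (2), and use (14). The result is the equation of Lemma 7, with
$$N(D,v)=-\sum_{j=0}^K\binom KjW_j\,v^{K-j},\qquad b_\delta(t)=P_{t,0}\big(u_{\rm in}-X_\delta(0)\big)-\int_0^tP_{t,s}r_\delta(s)\,ds .$$

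Apply Lemma 6 with $\beta=2\kappa$, taking $\gamma=\alpha$ for the first term of $b_\delta$ and $\gamma=-1-\kappa$ for the second. This shows that $b_\delta$ is stable in $V_1$. By (3),
$$\|W_j\,v^{K-j}\|_{-\kappa}\lesssim\|W_j\|_{-\kappa}\|v\|_{2\kappa}^{K-j}\le t^{-\theta}\,\|W_j\|_{-\kappa}\|v\|_{V_T}^{K-j}.$$
By multilinearity, (13) holds. The $L^p$ assumption holds because each $W_j$ is bounded for fixed $\delta>0$.

Lemma 7 gives solutions $v_\delta$ that are stable in $V_T$. Hence $u_\delta=X_\delta+v_\delta$ is a mild solution of (2), continuous on $(0,T]\times\mathbb T^2$. It attains its initial value in $\mathcal D'$ by Lemma 6. It is stable for the norm $\sup_{t\le T}t^{\theta/\bar K}\|u(t)\|_{-\kappa}$, which implies the stated convergence. ∎

## 8. Proof of Proposition 3

Take
$$u_{\rm in}=\sum_{n\ge1}4^{n/K}\cos(2\pi2^nx_1)\in C^{-2/K}.$$
Suppose that $u$ is a mild solution of (2) on $(0,T)$, and call the right-hand side $F$.

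The heat kernel on $\mathbb T^2$ is bounded below at times in $[T/4,T/2]$. Absolute convergence of the Duhamel integral at time $T/2$ therefore gives $F\in L^1((0,T/4)\times\mathbb T^2)$. Since $c_\delta$ and $\xi_\delta$ are bounded there, $u\in L^K((0,T/4)\times\mathbb T^2)$.

Let $k_n=(2\pi2^n,0)$. For large $n$ and $0<t\le4^{-n}$, the mild formulation gives
$$\|u(t)\|_{L^K}\ge|\hat u(t,k_n)|\ge\tfrac12e^{-4\pi^2}4^{n/K}-\|F\|_{L^1}\ge c\,4^{n/K},$$
with $c>0$ independent of $n$. Thus $\int_0^{4^{-n}}\|u(t)\|_{L^K}^K\,dt\ge c^K$ for all large $n$. This contradicts $u\in L^K$. ∎

For $K=3$, the same threshold $-2/3$ appears in the norm inflation theorem of Chevyrev, Oh and Wang [COW].
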